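\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}

\newcommand{\bd}{\boldsymbol}
\newcommand{\mb}{\mathbf}
\newcommand{\Om}{\mb{\Omega}}
\newcommand{\hOm}{\widehat{\mb{\Omega}}}
\newcommand{\Sig}{\mb{\Sigma}}
\newcommand{\hSig}{\widehat{\mb{\Sigma}}}
\newcommand{\Th}{\mb{\Theta}}
\newcommand{\om}{\bd{\omega}}
\newcommand{\tom}{\widetilde{\bd{\omega}}}
\newcommand{\W}{\mb{W}}
\newcommand{\Ls}{\mathcal{L}}
\DeclareMathOperator{\HBIC}{HBIC}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}

\title{\bf A Short Proof of the Convergence Rates and Asymptotic Normality of Nodewise Loreg}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

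\begin{abstract}
Nodewise Loreg estimates a sparse precision matrix by running an $L_0$-penalized regression at every node. We give a short, self-contained proof of its main properties for sub-Gaussian data: the convergence rates, support recovery, and asymptotic normality without debiasing. One contraction inequality covers both of the original design conditions. One linear identity yields both the consistency of the tuning criterion and the normal limit. The only outside tools are Bernstein's inequality, a net argument, and the Berry--Esseen theorem. No assumption is added, and the sparsity condition $s\log p=o(\sqrt n)$ is removed from the normality theorem.
\end{abstract}

\section{Introduction}

The precision matrix $\Om=\Sig^{-1}$ of a random vector $\bd x\in\mathbb R^p$ encodes its partial correlations and, for Gaussian data, its conditional independence graph \citep{Lauritzen96}. Suppose that $\bd x$ has mean zero and that we observe a matrix $\mb X\in\mathbb R^{n\times p}$ whose rows are independent copies of $\bd x$. When $p$ exceeds $n$, estimation requires some structure, and here the columns of $\Om$ are taken to be sparse.

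Many estimators are available in this setting, among them the graphical Lasso \citep{Yuan07}, CLIME \citep{Cai11}, and Nodewise Lasso \citep{Mein06}. They rely on the $L_1$ norm, whose shrinkage has to be corrected before entrywise inference is possible \citep{Jank17}. \citet{Shu24} proposed Nodewise Loreg, which fits each nodewise regression by the SDAR algorithm of \citet{Huang18} for $L_0$-penalized least squares. Their central results are the convergence rates of the estimator (their Theorem~1) and its asymptotic normality without debiasing (their Theorem~3).

The original proofs have several layers. The rates rest on two separate convergence theorems of \citet{Huang18}, one for each design condition. The choice of model size is justified by adapting a fixed design proof of \citet{Zhu20}. The linear expansion of the estimator is reached by way of a desparsified estimator.

We prove both results from first principles, using two observations. First, the two design conditions are the cases $q=2$ and $q=\infty$ of a single bound on the $q$-norms of small blocks of the correlation matrix. Under that bound, the vector that SDAR thresholds obeys a one-line recursion (Lemma~\ref{lem:sdar}). Second, the least squares column $\tom$ computed on the true support satisfies an exact linear equation (Lemma~\ref{lem:oracle}). This equation shows that the true support minimizes the tuning criterion among all small sets, and it also gives the expansion needed for normality.

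Several ingredients are borrowed. SDAR is the hard thresholding pursuit of \citet{Foucart11} with unit step size, and the comparison of missed with wrongly selected indices in Lemma~\ref{lem:sdar} comes from that paper and from \citet{Huang18}. For iterative hard thresholding, \citet{Maleki09} gives a coherence analysis, \citet{CLTZ26} give an $L_\infty$ contraction, and \citet{CM26} work with the $L_2$ norm of the largest entries. The averaging over partitions in Lemma~\ref{lem:design} follows \citet[Section~3]{BFMW13}, who credit \citet{BDFKK11}. Information criteria are analyzed for fixed designs by \citet{Wang13}, \citet{Zhu20}, and \citet{Zhang25}; the last of these also imposes its design condition only at the order of the true model size. Our contribution is an arrangement of these ideas that treats both norms at once and applies directly to the nodewise design, where errors are uncorrelated with the covariates but need not be independent of them.

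Section~\ref{s:method} recalls the estimator, Section~\ref{s:theory} states the results, and Section~\ref{s:conclusion} concludes. Complete proofs are in the Supplementary Materials (Section~\ref{s:proofs}).

\section{Method}\label{s:method}

\subsection{Notation}

Let $[p]=\{1,\dots,p\}$, and let $\bd e_i$ be the $i$-th coordinate vector. We write $\|\cdot\|_r$ for the $L_r$ norm of a vector and for the induced norm of a matrix, $\|\cdot\|_{\max}$ for the largest absolute entry, and $\|\cdot\|_0$ for the number of nonzero entries. We set $1/\infty=0$. Subscripts select rows and columns, with $*$ meaning all indices and $\setminus j$ all but $j$; selected coordinates keep their original labels. The vector $\bd v|_A$ agrees with $\bd v$ on $A$ and is zero elsewhere. The standard normal distribution function is $\Phi$. Throughout, $n,p\to\infty$ and
\[
\lambda=\sqrt{(\log p)/n},\qquad \hSig=\mb X^\top\mb X/n,\qquad \W=\hSig-\Sig .
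\]

\subsection{$L_0$-penalized linear regression}

Given a response $\bd y\in\mathbb R^n$, a design $\mb Z$, and a model size $t\ge1$, SDAR starts from $\bd\beta^0=\bd0$ and repeats the following steps for $k=0,1,\dots$.
\begin{enumerate}[itemsep=0pt]
\item Compute $\bd d^k=\mb Z^\top(\bd y-\mb Z\bd\beta^k)/n$.
\item Let $A^k$ index the $t$ largest entries of $|\bd\beta^k+\bd d^k|$, with a fixed rule for ties.
\item Let $\bd\beta^{k+1}$ be the least squares coefficient vector supported on $A^k$.
\end{enumerate}
The output after iteration $k$ is $(\bd\beta^{k+1},A^k)$. Our bounds hold for all $k$ simultaneously, so $k$ may depend on the data. If $A^{k+1}=A^k$, the output never changes again, and $k$ may be regarded as arbitrarily large. For $t=0$ the output is $(\bd 0,\emptyset)$.

\subsection{Nodewise Loreg: nodewise $L_0$-penalized regression}

Let $\mb D=\diag(\hSig)^{1/2}$ and $\mb Z=\mb X\mb D^{-1}$. At node $j$, run SDAR with response $\mb X_{*j}$, design $\mb Z_{*\setminus j}$, and size $T_j$, and let $(\widehat{\bd\beta}_j,\widehat A_j)$ be the output after iteration $k_j$. Define $\widehat{\bd a}\in\mathbb R^p$ by $\widehat a_j=1$ and $\widehat{\bd a}_{\setminus j}=-\mb D^{-1}_{\setminus j,\setminus j}\widehat{\bd\beta}_j$. The $j$-th column of the estimator is
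\begin{equation}\label{eq:est}
\hOm_{*j}=\widehat{\bd a}\big/\big(\widehat{\bd a}^\top\hSig\widehat{\bd a}\big).
\end{equation}
As in the theory of \citet{Shu24}, $\hOm$ is not symmetrized.

For $A\subseteq[p]\setminus\{j\}$, the residual mean square and the high-dimensional Bayesian information criterion are
\begin{align*}
\Ls_A&=\min\{\bd v^\top\hSig\bd v:\ v_j=1,\ \supp(\bd v)\subseteq A\cup\{j\}\},\\
\HBIC(A)&=n\log\Ls_A+|A|\log(p-1)\log\log n .
\end{align*}
The tuned size $T_j^*$ minimizes $\HBIC(\widehat A_j(T_j))$ over $0\le T_j\le T_{\max,j}$.

\section{Theoretical results}\label{s:theory}

Let $\mb R$ be the correlation matrix of $\bd x$, and put $T=\max_jT_j$ and $T_{\max}=\max_jT_{\max,j}$. For each node, define
\[
B_j=\supp(\Om_{*j}),\qquad s_j=|B_j|,\qquad A_j^*=B_j\setminus\{j\},\qquad m_j=\min_{i\in A_j^*}|\Om_{ij}|,
\]
with $m_j=\infty$ if $A_j^*$ is empty. The following are the assumptions of \citet{Shu24}, in which $\kappa_1,\kappa_2,K,c_1,c_2$ are positive constants.

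\begin{enumerate}[label=(A\arabic*)]
\item The eigenvalues of $\Om$ lie in $[\kappa_1^{-1},\kappa_2]$.
\item $E\exp\{(\bd v^\top\bd x)^2/K^2\}\le2$ whenever $\|\bd v\|_2\le1$.
\item $(s_j-1)\vee1\le T_j\le p-1$ for every $j$.
\item $\gamma_T<1-c_1$, $T\lambda^2=o(1)$, and $k_j\ge\log_{1-c_1/2}(\sqrt{T_j}\,\lambda)$ for every $j$. Here
\[
\gamma_T=[2\theta+(1+\sqrt2)\theta^2]c_\kappa^2+(1+\sqrt2)\theta c_\kappa,\qquad c_\kappa=\kappa_1\kappa_2,
\]
and $\theta$ is the maximum of $\|\mb R_{AB}\|_2$ over disjoint sets $A,B$ of size at most $T$.
\item $T\mu<1/4-c_2$, $T\lambda=o(1)$, and $k_j\ge\log_{(3-6c_2)/(3+2c_2)}\lambda$ for every $j$, where $\mu=\max_{i\ne l}|\mb R_{il}|$.
\end{enumerate}

Only one of (A4) and (A5) is needed at a time. We set
\[
(q,\rho)=\Big(2,\ 1-\frac{c_1}{2}\Big)\ \text{ under (A4)},\qquad
(q,\rho)=\Big(\infty,\ \frac{3-6c_2}{3+2c_2}\Big)\ \text{ under (A5)}.
\]
In both cases $0<\rho<1$ and
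\begin{equation}\label{eq:common}
T^{1-1/q}\lambda=o(1),\qquad \rho^{k_j}\le T_j^{1/q}\lambda\quad\text{for every }j.
\end{equation}
Every result below is uniform over the distributions that satisfy its assumptions with the same constants and the same $o(1)$ sequences. This gives the uniformity over the classes $\mathcal G(\cdot)$ stated by \citet{Shu24}.

\subsection{Convergence rates and support recovery}

\begin{theorem}[Convergence rates]\label{thm:rates}
Assume (A1)--(A3) and either (A4) or (A5). For every $C>0$ there is a constant $M$ such that, with probability $1-O(p^{-C})$,
\[
\|\hOm_{*j}-\Om_{*j}\|_r\le MT_j^{1/r}\lambda\qquad\text{for all }j\in[p]\text{ and }1\le r\le q.
\]
In particular, $\|\hOm-\Om\|_1\le MT\lambda$ and $\max_j\|\hOm_{*j}-\Om_{*j}\|_2\le M\sqrt T\lambda$ under either condition, and $\|\hOm-\Om\|_{\max}\le M\lambda$ under (A5).
\end{theorem}

\begin{theorem}[Support recovery]\label{thm:support}
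In the setting of Theorem~\ref{thm:rates}, let $m_j\ge MT_j^{1/q}\lambda$ for all $j$, with $M$ sufficiently large depending on $C$. With probability $1-O(p^{-C})$, for every $j$ we have $A_j^*\subseteq\widehat A_j$ and $\sgn\hOm_{ij}=\sgn\Om_{ij}$ for all $i\in B_j$. On the same event, $\widehat A_j=A_j^*$ and $\supp(\hOm_{*j})=B_j$ whenever $T_j=s_j-1$.
\end{theorem}

These are Theorems~1 and~2 of \citet{Shu24}. For the tuned estimator, put $T_j^0=(s_j-1)\vee1$ and consider the following condition.

\begin{enumerate}[label=(A6)]
\item $T_j^0\le T_{\max,j}\le p-1$ for every $j$, and $T_{\max}\lambda^2=o(1)$. The runs of SDAR with $T_j=T_j^0$ satisfy (A4) or (A5). For every $j$,
\[
m_j\ge M\lambda\big\{(T_j^0)^{1/q}\vee\sqrt{\log\log n}\big\}.
\]
\end{enumerate}

\begin{lem}\label{lem:hbic}
Let $C>0$, and assume (A1), (A2), and (A6) with $M$ sufficiently large depending on $C$. With probability $1-O(p^{-C})$, we have $T_j^*=s_j-1$ and $\widehat A_j(T_j^*)=A_j^*$ for all $j$.
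\end{lem}

\subsection{Asymptotic normality}

Let $\epsilon_j=\Om_{*j}^\top\bd x/\Om_{jj}$ be the regression error at node $j$. For a set $A_j\subseteq[p]\setminus\{j\}$ and $i\in A_j\cup\{j\}$, the standard deviation used by \citet{Shu24} is
\begin{equation}\label{eq:sigma}
\sigma_{i,A_j}=\sd\Big\{\big[(\bd e_i)_{A_j}^\top\Sig_{A_jA_j}^{-1}\bd x_{A_j}+\Om_{ij}\epsilon_j\big]\,\Om_{jj}\epsilon_j\Big\}.
\end{equation}
Its value for other $i$ plays no role below.

\begin{theorem}[Asymptotic normality of $\hOm$]\label{thm:normal}
Assume (A1), (A2), and (A6) with $M$ sufficiently large, and take $T_j=T_j^*$ for all $j$. Suppose that $\sigma_{i,A_j^*}\ge\sigma_0$ for all $j\in[p]$ and $i\in B_j$, where $\sigma_0>0$ is a constant. Then, with $s=\max_js_j$,
\[
\sup_{j\in[p],\,i\in B_j,\,z\in\mathbb R}
\Big|P\Big(\sqrt n(\hOm_{ij}-\Om_{ij})/\sigma_{i,\widehat A_j}\le z\Big)-\Phi(z)\Big|
=O\Big(\frac1p+\frac{s+\log n}{\sqrt n}\Big).
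\]
The assumptions force $s=O(\sqrt{n/\log p})$, so the right-hand side tends to zero.
\end{theorem}

\begin{remark}
Lemma~\ref{lem:hbic} and Theorem~\ref{thm:normal} contain Lemma~2 and Theorem~3 of \citet{Shu24}. Those results assume the size restrictions in (A6), the bound $\gamma_{T_{\max}}<1-c_1$, the iteration bound of (A4) for every candidate size, and $m_j\ge M\lambda\sqrt{T_{\max,j}\vee\log\log n}$. Since $\gamma_T$ is nondecreasing in $T$, these conditions imply (A6) with $q=2$. Their further conditions, $s\lambda^2\log\log n=o(1)$ in the lemma and $s\log p=o(\sqrt n)$ in the theorem, are not needed. The original theorem lets $i$ range over the random set $\widehat A_j\cup\{j\}$. By Lemma~\ref{lem:hbic}, this set equals $B_j$ for all $j$ with probability tending to one.
\end{remark}

\subsection{Discussion on the desparsified estimator}

The result of \citet[Theorem~5]{Shu24} on $\widehat{\mb T}=\hOm+\hOm^\top-\hOm^\top\hSig\hOm$ follows from Theorem~\ref{thm:rates} by an expansion of the kind used in \citet{Jank17}. No lower bound on $m_j$ is required.

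\begin{theorem}[Asymptotic normality of $\widehat{\mb T}$]\label{thm:desp}
In the setting of Theorem~\ref{thm:rates}, we have $\|\widehat{\mb T}-\Om+\Om\W\Om\|_{\max}=O(T\lambda^2)$ with probability $1-O(p^{-C})$. If also $T\log p=o(\sqrt n)$ and $\sigma_{ij}:=\sd(\Om_{*i}^\top\bd x\bd x^\top\Om_{*j})\ge\sigma_0>0$ for all $i,j$, then
\[
\sup_{i,j,z}\big|P\big(\sqrt n(\widehat{\mb T}_{ij}-\Om_{ij})/\sigma_{ij}\le z\big)-\Phi(z)\big|\to0 .
\]
\end{theorem}

\section{Conclusion}\label{s:conclusion}

The rates, support recovery, and asymptotic normality of Nodewise Loreg follow from one contraction inequality and one linear identity. The argument keeps the original design conditions and iteration counts, weakens the assumptions on the tuned estimator, and extends its normal limit to the coherence condition (A5). We have not revisited the results of \citet{Shu24} on estimating and comparing the asymptotic variances.

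\section*{Supplementary Materials}

\section{Theoretical proofs}\label{s:proofs}

We take $n$ and $p$ sufficiently large. The constants in $\lesssim$, $\asymp$, and $O(\cdot)$ depend only on $C,\kappa_1,\kappa_2,K,\rho,\sigma_0$, and never on $M$. We use three standard facts, all found in \citet{Vershynin18}.

\begin{enumerate}[label=(F\arabic*),itemsep=0pt]
\item (Bernstein) If $Y_1,\dots,Y_n$ are i.i.d.\ with $E\exp(|Y_1|/b)\le2$, their average differs from $EY_1$ by more than $\eta$ with probability at most $2\exp\{-cn\min(\eta^2/b^2,\eta/b)\}$, where $c>0$ is absolute.
\item (Nets) The unit sphere of a $d$-dimensional Euclidean space has a $1/4$-net of size at most $9^d$. The operator norm of a symmetric form is at most twice the maximum absolute value of its quadratic form on this net.
\item (Berry--Esseen) The standardized sum of $n$ i.i.d.\ copies of $Y$ has a distribution function within $E|Y-EY|^3/(\sqrt n\,\sd(Y)^3)$ of $\Phi$.
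\end{enumerate}

\begin{lem}\label{lem:conc}
Under (A2), there is $L=L(K)$ with the following property. If $V\subseteq\mathbb R^p$ is a fixed subspace of dimension $d$ and $0\le\tau\le n-d$, then with probability at least $1-2e^{-\tau}$,
\[
|\bd u^\top\W\bd v|\le L\sqrt{(d+\tau)/n}\,\|\bd u\|_2\|\bd v\|_2\qquad\text{for all }\bd u,\bd v\in V.
\]
\end{lem}

\begin{proof}
For a unit vector $\bd v$ and large $L$, (F1) with $b=K^2$ gives $|\bd v^\top\W\bd v|\le(L/2)\sqrt{(d+\tau)/n}$ outside an event of probability $2e^{-3(d+\tau)}$. Take a union bound over the net in (F2).
\end{proof}

Let $\Th_j$ be the $p\times p$ matrix that equals $\Sig_{B_jB_j}^{-1}$ on $B_j\times B_j$ and is zero elsewhere. Then $\|\Th_j\|_2\le\kappa_2$, and $\Th_j\bd e_j=\Om_{*j}$ because $\Sig\Om_{*j}=\bd e_j$. The set
\[
\mathcal V=\{\bd e_i,\ \Th_j\bd e_i,\ \Th_j\Sig\bd e_i:\ i,j\in[p]\}
\]
consists of at most $3p^2$ fixed vectors of bounded $L_2$ norm, and it contains the columns of $\Om$.

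Put $\bar T=T$ for Theorems~\ref{thm:rates}, \ref{thm:support}, and~\ref{thm:desp}, and $\bar T=T_{\max}$ for the tuned estimator. In either case $\bar T\lambda^2=o(1)$. Apply Lemma~\ref{lem:conc} to the span of each pair in $\mathcal V$ with $\tau=(C+4)\log p$, and to each coordinate subspace of dimension $d\le2\bar T+1$ with $\tau=(C+1)d\log p$. A union bound gives an event $\mathcal E$ of probability $1-O(p^{-C})$ on which
\begin{alignat}{2}
|\bd u^\top\W\bd v|&\lesssim\lambda &\qquad&\text{for }\bd u,\bd v\in\mathcal V,\label{E1}\\
\|\W_{AA}\|_2&\lesssim\sqrt{|A|}\,\lambda &&\text{for }|A|\le2\bar T+1.\label{E2}
\end{alignat}
By \eqref{E2} and (A1), on $\mathcal E$ we also have
\begin{equation}\label{E3}
\bd v^\top\hSig\bd v\asymp\|\bd v\|_2^2\qquad\text{for }\|\bd v\|_0\le2\bar T+1 .
\end{equation}
In particular, $\mb D_{ii}\asymp1$, and all the least squares fits are well defined.

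The next lemma is deterministic. For a square matrix $\mb G$, define
\[
\delta_t(\mb G)=\max_{|A|,|B|\le t}\|(\mb G-\mb I)_{AB}\|_q ,
\]
where $A$ and $B$ may overlap.

\begin{lem}\label{lem:sdar}
Run SDAR on $(\bd y,\mb Z)$ with size $t$. Let $\|\bd\beta^*\|_0\le t$ and $\bd\xi=\mb Z^\top(\bd y-\mb Z\bd\beta^*)/n$. If $\delta:=\delta_t(\mb Z^\top\mb Z/n)\le\rho/(2+\rho)$, then for every $k\ge0$,
\[
\|\bd\beta^{k+1}-\bd\beta^*\|_q\le\rho^k\|\bd\beta^*\|_q+\frac{5t^{1/q}}{1-\rho}\|\bd\xi\|_\infty .
\]
\end{lem}

\begin{proof}
The hypothesis gives $2\delta/(1-\delta)\le\rho$ and $\delta<1/3$; in particular, every $\mb Z_{*A^k}$ has full column rank. Let $\mb H=\mb Z^\top\mb Z/n-\mb I$ and $S=\supp(\bd\beta^*)$. The norm $N(\bd v)=\max_{|A|\le t}\|\bd v_A\|_q$ satisfies $N(\mb H\bd v)\le\delta N(\bd v)$ whenever $\|\bd v\|_0\le t$. We follow the error of the vector being thresholded,
\begin{equation}\label{eq:r}
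\bd r^k:=\bd\beta^k+\bd d^k-\bd\beta^*=\bd\xi-\mb H(\bd\beta^k-\bd\beta^*).
\end{equation}
Since $\bd d^{k+1}$ vanishes on $A^k$ and $\bd\beta^{k+1}$ vanishes off $A^k$,
\begin{equation}\label{eq:split}
\bd\beta^{k+1}-\bd\beta^*=\bd r^{k+1}|_{A^k}-\bd\beta^*|_{S\setminus A^k}.
\end{equation}
The set $A^k\setminus S$ is at least as large as $S\setminus A^k$, and each entry of $|\bd\beta^*+\bd r^k|$ on the first set is at least each entry on the second. As $\bd\beta^*$ vanishes on the first set,
\begin{equation}\label{eq:miss}
\|\bd\beta^*_{S\setminus A^k}\|_q\le\|\bd r^k_{S\setminus A^k}\|_q+\|\bd r^k_{A^k\setminus S}\|_q\le2N(\bd r^k).
\end{equation}
Both terms in \eqref{eq:split} have at most $t$ nonzero entries, so \eqref{eq:r} yields
\[
N(\bd r^{k+1})\le N(\bd\xi)+\delta N(\bd r^{k+1})+2\delta N(\bd r^k).
\]
Thus $N(\bd r^{k+1})\le\rho N(\bd r^k)+\frac32N(\bd\xi)$. Starting from $N(\bd r^0)\le\frac13\|\bd\beta^*\|_q+N(\bd\xi)$, we get
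\[
N(\bd r^k)\le\frac{\rho^k}{3}\|\bd\beta^*\|_q+\frac{3N(\bd\xi)}{2(1-\rho)} .
\]
Finally, $\|\bd\beta^{k+1}-\bd\beta^*\|_q\le N(\bd r^{k+1})+2N(\bd r^k)$ by \eqref{eq:split} and \eqref{eq:miss}, and $N(\bd\xi)\le t^{1/q}\|\bd\xi\|_\infty$.
\end{proof}

\begin{lem}\label{lem:design}
Assume (A1) and either (A4) or (A5). On $\mathcal E$, the matrix $\mb Z=\mb X\mb D^{-1}$ satisfies $\delta_T(\mb Z^\top\mb Z/n)\le\rho/(2+\rho)$.
\end{lem}

\begin{proof}
We first show that $\delta:=\delta_T(\mb R)$ is below $\rho/(2+\rho)$ by a positive constant. Under (A5) this is immediate, since $\delta\le T\mu<1/4-c_2$ and $\rho/(2+\rho)>1/3-2c_2/3$.

Under (A4), take unit vectors $\bd u,\bd v$ with at most $T$ nonzero entries each, and a uniformly random subset $J$ of $[p]$. As $\mb R-\mb I$ has zero diagonal,
\[
\bd u^\top(\mb R-\mb I)\bd v=4E\big[\bd u_J^\top\mb R_{JJ^c}\bd v_{J^c}\big]\le2\theta\,E\big[\|\bd u_J\|_2^2+\|\bd v_{J^c}\|_2^2\big]=2\theta .
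\]
Hence $\delta\le2\theta$. Both $\Sig$ and $\mb\Gamma=\diag(\Sig)$ have eigenvalues in $[\kappa_2^{-1},\kappa_1]$, so those of $\mb R$ lie in $[c_\kappa^{-1},c_\kappa]$. Hence $\delta\le c_\kappa-1$. Together, these bounds give
\[
1-c_1>\gamma_T\ge2\theta(c_\kappa^2+c_\kappa)\ge\delta(2+3\delta).
\]
This forces $\delta<1/3$, and then $2\delta/(1-\delta)\le\delta(2+3\delta)<1-c_1$. Therefore $\delta<(1-c_1)/(3-c_1)<\rho/(2+\rho)$.

To pass to the sample, put $\mb\Lambda=\mb D^{-1}\mb\Gamma^{1/2}$, a diagonal matrix with entries $1+O(\lambda)$. Then
\[
\mb Z^\top\mb Z/n-\mb I=\mb\Lambda(\mb R-\mb I)\mb\Lambda+\mb D^{-1}\{\W-\diag(\W)\}\mb D^{-1}.
\]
For $|A|,|B|\le T$ we have $\|\W_{AB}\|_q\lesssim T^{1-1/q}\lambda$, by \eqref{E2} if $q=2$ and by \eqref{E1} if $q=\infty$. So \eqref{eq:common} gives $\delta_T(\mb Z^\top\mb Z/n)\le\delta+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
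Work on $\mathcal E$, fix $j$, and put $t=T_j$ and $\bd a=\Om_{*j}/\Om_{jj}$. Then $a_j=1$, $\Sig\bd a=\bd e_j/\Om_{jj}$, and $\|\bd a\|_q\le\|\bd a\|_2\lesssim1$. Apply Lemma~\ref{lem:sdar} at node $j$ with $\bd\beta^*=-(\mb D\bd a)_{\setminus j}$; its hypotheses hold by (A3) and Lemma~\ref{lem:design}. The residual of $\bd\beta^*$ is $\mb X\bd a$, so $\bd\xi=(\mb D^{-1}\W\bd a)_{\setminus j}$ and $\|\bd\xi\|_\infty\lesssim\lambda$ by \eqref{E1}. In view of \eqref{eq:common}, the vector $\bd g=\widehat{\bd a}-\bd a$ satisfies
\[
\|\bd g\|_q\lesssim t^{1/q}\lambda,\qquad\|\bd g\|_0\le2t,\qquad g_j=0 .
\]
H\"older's inequality gives $\|\bd g\|_1\lesssim t\lambda$ and $\|\bd g\|_2^2\lesssim t\lambda^2$. Since $\bd g^\top\Sig\bd a=0$, \eqref{E1} and \eqref{E3} yield
\[
\widehat{\bd a}^\top\hSig\widehat{\bd a}-\Om_{jj}^{-1}
=\bd a^\top\W\bd a+2\bd g^\top\W\bd a+\bd g^\top\hSig\bd g=O(\lambda+t\lambda^2).
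\]
By \eqref{eq:common}, $\lambda+t\lambda^2\lesssim t^{1/q}\lambda=o(1)$. Hence $|\hOm_{jj}-\Om_{jj}|\lesssim t^{1/q}\lambda$, and
\[
\hOm_{*j}-\Om_{*j}=\hOm_{jj}\,\bd g+(\hOm_{jj}-\Om_{jj})\,\bd a
\]
has $L_q$ norm $O(t^{1/q}\lambda)$. This vector has at most $2t+1$ nonzero entries, so H\"older's inequality gives the bound for every $1\le r\le q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
On $\mathcal E$ we have $\hOm_{jj}>0$, and for large $M$ the preceding proof gives $\|\hOm_{*j}-\Om_{*j}\|_\infty<m_j$. The signs therefore agree on $B_j$, and $B_j\subseteq\supp(\hOm_{*j})\subseteq\widehat A_j\cup\{j\}$. If $T_j=s_j-1$, the first and last sets have the same size.
\end{proof}

We turn to the tuned estimator. Conditions (A1) and (A6), with $M\ge1$, imply
\begin{equation}\label{eq:s}
s_j\lambda\lesssim1\qquad\text{for every }j.
\end{equation}
For $q=\infty$ this is part of (A5). For $q=2$ and $s_j>1$, it follows from
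\[
(s_j-1)^2\lambda^2\le(s_j-1)m_j^2\le\|\Om_{*j}\|_2^2\le\kappa_2^2 .
\]

Now fix $j$ and abbreviate $S=A_j^*$, $B=B_j$, $\Th=\Th_j$, and $\om=\Om_{*j}$. Let $\bd a^A$ be the minimizer that defines $\Ls_A$. The normal equations give $(\hSig\bd a^A)_A=\bd0$ and $(\hSig\bd a^A)_j=\Ls_A$. Thus $\tom:=\bd a^S/\Ls_S$ is supported on $B$ and satisfies $(\hSig\tom)_B=(\bd e_j)_B$. By \eqref{eq:est}, $\hOm_{*j}=\tom$ whenever $\widehat A_j=S$.

\begin{lem}\label{lem:oracle}
Assume (A1) and (A6). On $\mathcal E$,
\begin{gather}
\|\tom-\om+\Th\W\om\|_2\lesssim\|\W_{BB}\|_2^2,\label{eq:expansion}\\
\|\tom-\om\|_\infty\lesssim\lambda,\qquad\|\hSig\tom-\bd e_j\|_\infty\lesssim\lambda.\label{eq:sup}
\end{gather}
\end{lem}

\begin{proof}
We have $\Th\hSig\tom=\Th\bd e_j=\om$ and $\Th\Sig\tom=\tom$. Subtracting gives the first identity below, and the second follows from it because $\bd e_j=\Sig\om$:
\begin{equation}\label{eq:identity}
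\tom-\om=-\Th\W\tom,\qquad\hSig\tom-\bd e_j=(\mb I-\Sig\Th)\W\tom .
\end{equation}
By \eqref{E3}, $\|\tom\|_2\lesssim1$, so $\|\tom-\om\|_2\lesssim\|\W_{BB}\|_2$. The vector in \eqref{eq:expansion} equals $-\Th\W(\tom-\om)$, which proves that bound.

Next let $\bd v$ be one of $\bd e_i$, $\Th\bd e_i$, and $\Th\Sig\bd e_i$. It lies in $\mathcal V$ and is supported on $B\cup\{i\}$, so \eqref{E1}, \eqref{E2}, and \eqref{eq:s} give
\[
|\bd v^\top\W\tom|\le|\bd v^\top\W\om|+|\bd v^\top\W(\tom-\om)|\lesssim\lambda+s_j\lambda^2\lesssim\lambda .
\]
Taking $i$-th coordinates in \eqref{eq:identity} proves \eqref{eq:sup}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hbic}]
Work on $\mathcal E$. The candidate of size $|S|$ is $S$ itself, by the proof of Theorem~\ref{thm:support} if $S$ is nonempty and trivially otherwise. It therefore suffices to show that $\HBIC(A)>\HBIC(S)$ for every $A\ne S$ with $|A|\le T_{\max}$.

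By \eqref{E3}, $\Ls_A\asymp1$ and $\Ls_S\asymp1$. The vector $\bd g=\bd a^A-\bd a^S$ is supported on $A\cup S$, and
\[
\Ls_A-\Ls_S=\bd g^\top\hSig\bd g+2\Ls_S\,\bd g^\top\hSig\tom .
\]
By \eqref{eq:sup}, the entries of $\hSig\tom$ are $O(\lambda)$ on $A\setminus S$, and they vanish on $S$. For $i\in S\setminus A$ and large $M$, \eqref{eq:sup} also gives $|g_i|=\Ls_S|\widetilde\omega_i|\ge\Ls_Sm_j/2$. Using \eqref{E3} and completing squares, we obtain
\[
\Ls_A-\Ls_S\ge\sum_{i\in S\setminus A}b_1g_i^2+\sum_{i\in A\setminus S}(b_1g_i^2-b_2\lambda|g_i|)
\ge b_3m_j^2|S\setminus A|-b_4\lambda^2|A\setminus S|,
\]
where $b_1,\dots,b_4$ are positive constants and the first term is absent if $S$ is empty. As $\Ls_A,\Ls_S\asymp1$, the mean value theorem gives the same lower bound for $\log\Ls_A-\log\Ls_S$ after adjusting $b_3$ and $b_4$. With $\nu=\log(p-1)(\log\log n)/n$, it follows that
\[
\frac{\HBIC(A)-\HBIC(S)}{n}\ge(b_3m_j^2-\nu)\,|S\setminus A|+(\nu-b_4\lambda^2)\,|A\setminus S| .
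\]
Both coefficients are positive, because $\nu\le m_j^2/M^2$ and $\nu/\lambda^2\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Take $C=1$, and fix $j$ and $i\in B$. On $\mathcal E$, the proof of Lemma~\ref{lem:hbic} gives $\widehat A_j=S$, so $\hOm_{*j}=\tom$ and $\sigma_{i,\widehat A_j}=\sigma_{i,A_j^*}$. By Lemma~\ref{lem:conc} with $\tau=\log n$, we have $\|\W_{BB}\|_2^2\lesssim(s+\log n)/n$ with probability at least $1-2/n$. Put $\bd u=\Th\bd e_i$. Outside an event of probability $O(1/p+1/n)$, \eqref{eq:expansion} gives
\[
\sqrt n(\hOm_{ij}-\Om_{ij})=-\sqrt n\,\bd u^\top\W\om+O\big((s+\log n)/\sqrt n\big).
\]
Here $\bd u^\top\W\om$ is the centered average of $n$ independent copies of $Y=(\bd u^\top\bd x)(\om^\top\bd x)$. By (A2) and the Cauchy--Schwarz inequality, $E|Y|^3\lesssim1$.

The block inverse formula expresses $\Th$ as the sum of $\om\om^\top/\Om_{jj}$ and $\Sig_{SS}^{-1}$ padded with zeros. Hence $Y$ is exactly the variable in \eqref{eq:sigma} with $A_j=S$, and $\sd(Y)=\sigma_{i,A_j^*}\ge\sigma_0$. The stated bound now follows from (F3) and the Lipschitz continuity of $\Phi$. Finally, $s=O(\sqrt{n/\log p})$ is \eqref{eq:s}.
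\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:desp}]
Put $\mb U=\hOm-\Om$. Expanding, and using $\hSig\Om=\mb I+\W\Om$, we find
\[
\widehat{\mb T}-\Om+\Om\W\Om=-\mb U^\top\W\Om-\Om\W\mb U-\mb U^\top\hSig\mb U .
\]
On $\mathcal E$, the entries of the first two terms are at most $\|\mb U\|_1\|\W\Om\|_{\max}\lesssim T\lambda^2$ in absolute value, by the proof of Theorem~\ref{thm:rates} and \eqref{E1}. Those of the third are at most $\max_l\mb U_{*l}^\top\hSig\mb U_{*l}\lesssim T\lambda^2$, by the Cauchy--Schwarz inequality and \eqref{E3}. If $\sqrt n\,T\lambda^2\to0$, the normal limit follows from (F3) as in the preceding proof, with $Y=(\Om_{*i}^\top\bd x)(\Om_{*j}^\top\bd x)$.
\end{proof}

\end{document}
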